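\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tp}{\mathrm{t}}

\title{A short proof of the Weyl law for semi-classical resonances
with randomly perturbed potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Sj\"ostrand proved that after a small random perturbation of a
potential supported in a smooth strictly convex set, the resonances in
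rectangles $[a,b]-i[0,ch^{2/3}]$ obey, with high probability, the Weyl
law of the interior Dirichlet problem. We give an elementary proof,
based on quadratic forms and on the determinant of one finite matrix.
It covers the whole range of parameters of the original theorem,
applies to every bounded real potential supported in the set, and
gives a slightly smaller remainder.

\medskip\centerline{\bf R\'esum\'e}\medskip

J.~Sj\"ostrand a montr\'e qu'apr\`es une petite perturbation
al\'eatoire d'un potentiel port\'e par un domaine strictement convexe
et lisse, les r\'esonances proches de l'axe r\'eel suivent, avec grande
probabilit\'e, la loi de Weyl du probl\`eme de Dirichlet int\'erieur.
Nous en donnons une preuve \'el\'ementaire, valable pour tout potentiel
r\'eel born\'e port\'e par ce domaine.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Asymptotic formulas for the number of resonances are known in rather
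few situations. We are concerned here with the operator
\[
P=-h^2\Delta+V(x)\quad\hbox{on }\R^n,\qquad
V\in L^\infty_{\mathrm{comp}}(\R^n;\R).
\]
Its resolvent continues from the upper half-plane through
$]0,+\infty[$ to a meromorphic family
$\mathcal R(z):L^2_{\mathrm{comp}}\to H^2_{\mathrm{loc}}$. The poles
are the resonances, and the multiplicity of a resonance is the rank of
the residue; see \cite{DyZw19}. We write $\mathrm{Res}(P)$ for the
resonances, repeated according to multiplicity.

For $h=1$, M.~Zworski found the asymptotics of the counting function in
dimension one \cite{Zw87} and for a class of radial potentials
\cite{Zw89}; see also P.~Stefanov \cite{St06}. T.~Christiansen
\cite{Ch05,Ch12} discovered that when one member of a holomorphic
family of potentials has many resonances, then so do most members. This
idea was developed by Christiansen and P.~Hislop \cite{ChHi05}, by
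T.-C.~Dinh and D.-V.~Vu \cite{DiVu14}, and recently by T.~Cunningham
\cite{Cu26}. Resonances created by a thin barrier along the boundary
of a domain were studied by J.~Galkowski \cite{Ga19}.

In the semi-classical limit, J.~Sj\"ostrand \cite{Sj14} treated small
random perturbations of a potential supported in a strictly convex set
$\cO$. He showed that, with high probability, there are about as many
resonances in $[a,b]-i[0,ch^{2/3}]$ as there are Dirichlet eigenvalues
in $[a,b]$. His proof, the only one that we know of, combines complex
WKB analysis, second microlocal parametrices for the interior and
exterior Dirichlet to Neumann maps, and generalized determinants. It
also requires a perturbation that lifts the small singular values,
which is built by the iteration of \cite{Sj09}. (See \cite{Be26} for a
recent use of the strategy of \cite{Sj09}.)

The purpose of this paper is to prove the theorem without these tools.
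The main point is that the special perturbation can be written down
explicitly, provided that we allow it to be large and complex. It is a
barrier of width $h$ along $\partial\cO$, and an integration by parts
shows that it makes the dilated operator invertible. A lemma on
functions of one complex variable, applied to the coupling constant,
then takes us to small real perturbations.

Several ideas are borrowed. From \cite{Sj14} we keep the comparison
with the Dirichlet determinant, the dilation with a corner along
$\partial\cO$, and the role of a boundary layer of width $h$. The
passage from one good potential to most potentials by complex analysis
is found in \cite{Ch05,Sj09,Sj14}. Exterior dilations go back to
\cite{AgCo71,Si79}. The angle $\pi/3$ and the resulting Airy operator
are due to T.~Harg\'e and G.~Lebeau \cite{HaLe94}; see also
\cite{SjZw95,Ji12}. Testing a form against a variable multiple of
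$\overline u$ is known in numerical analysis as T-coercivity
\cite{BoCiZw10}, and was applied to complex dilations by M.~Halla
\cite{Ha20}. The reduction to a matrix is that of H.~Feshbach
\cite{Fe58}, or equivalently a Grushin problem \cite{SjZw07}.

We use no result of \cite{Sj14}, nor the theorem of Harg\'e and Lebeau.
Apart from the continuation of the resolvent, we need only textbook
facts, such as the Lax--Milgram lemma, analytic Fredholm theory and the
Gaussian bound on the Dirichlet heat kernel.

\section{The result}\label{re}

Let $\cO\Subset\R^n$ be open and convex, with smooth boundary, and
assume that the minimum $Q_0$ of the principal curvatures is positive.
(For $n=1$ we put $Q_0=+\infty$.) Let $-\zeta_1$ be the largest zero of
the Airy function and put
\[
c_*=\frac{\sqrt3}{2}\,\zeta_1Q_0^{2/3},\qquad r=h^{2/3}.
\]
This $c_*$ is the constant $2(1/2)^{2/3}\kappa\zeta_1$ of \cite{Sj14}.
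Potentials on $\cO$ are always extended by zero to $\R^n$. Given
$V_0\in L^\infty(\cO;\R)$, let $P_{\mathrm{in}}$ be $-h^2\Delta+V_0$ on
$\cO$ with the Dirichlet condition, and let $N_0(I)$ count its
eigenvalues in $I\subset\R$, with multiplicity.

The random perturbation is
\[
W_\alpha=\delta\,\Theta\,q_\alpha,\qquad
q_\alpha=\sum_{k=1}^D\alpha_k\epsilon_k,\qquad
\alpha\in\R^D,\quad|\alpha|\le R .
\]
Here $\Theta\in C^\infty(\overline\cO)$ and
$\Theta\asymp\mathrm{dist}(\cdot,\partial\cO)^{v_0}$ for some
$v_0\in\mathbf N$. A neighborhood of $\overline\cO$ is identified with
an open subset of a compact $n$-dimensional manifold $X$, which carries
a fixed real, self-adjoint, elliptic second order operator
$\widetilde R\ge0$ with smooth coefficients. The functions
$\epsilon_1,\dots,\epsilon_D$ are real eigenfunctions forming an
orthonormal basis of the spectral subspace of $h^2\widetilde R$ for
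$]0,L^2]$. By Weyl's law, $D=O((L/h)^n)$. The law of $\alpha$ has a
density on the ball $|\alpha|\le R$ proportional to
$e^{\Phi(\alpha;h)}$. We assume that for some fixed $C_0,N_1>0$,
\begin{gather}
h^{-1}\le L\le C_0h^{-N_1},\quad R\ge1,\quad
|\nabla_\alpha\Phi|\le C_0h^{-N_1},\quad 0<\delta\le h,\label{re.1}\\
\|W_\alpha\|_{L^\infty}\le C_0h\quad\hbox{for }|\alpha|\le R.\label{re.2}
\end{gather}
By the Sobolev inequality, (\ref{re.2}) holds as soon as
$\delta R(L/h)^n=O(h)$. The quantity to be estimated is
\[
\mathcal D(a,b,c)=\Big|\#\Big(\mathrm{Res}(-h^2\Delta+V_0+W_\alpha)\cap
\big([a,b]+icr[-1,0]\big)\Big)-N_0([a,b])\Big| .
\]

\begin{theo}\label{main}
Let $0<c_1<c_2<c_*$. There exist $C,h_0>0$ such that for $0<h\le h_0$
and $\tau\ge0$ the following holds with probability $\ge1-e^{-\tau}$.
For all $\frac12\le a<b\le2$ and $c_1\le c\le c_2$,
\begin{equation}\label{re.3}
\mathcal D(a,b,c)\le\sum_{\lambda=a,b}N_0([\lambda-r,\lambda+r])
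+Ch^{\frac13-n}\Big(\ln\frac1h\Big)\Big(\ln\frac1\delta+\tau\Big).
\end{equation}
The constants depend on $V_0$ only through a bound on
$\|V_0\|_{L^\infty}$.
\end{theo}

Let us compare with the main theorem of \cite{Sj14} (Theorem 2.2 there;
we follow the numbering of the arXiv version). In that theorem $V_0$ is
smooth and subject to conditions on $\partial\cO$. The parameters $L$
and $R$ lie between negative powers of $h$, and $L\gg h^{-M_{\min}}$,
where $M_{\min}>v_0/(s-\frac n2)$ for some
$s\in\,]\frac n2,v_0+\frac12[$. In particular $M_{\min}>1$. Further,
\begin{equation}\label{re.4}
\delta\asymp\tau_0h^{N_2},\qquad 0<\tau_0\le h^{5/3},
\end{equation}
with a fixed exponent $N_2\ge0$, so large that (\ref{re.2}) holds (see
the comment after Proposition 11.4 there). Thus (\ref{re.1}) and
(\ref{re.2}) are fulfilled, and Sj\"ostrand's theorem is contained in
the following statement.

\begin{theo}\label{sj}
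Assume also (\ref{re.4}) and put
$\epsilon_0=h\big((\ln\frac1h)^2+\ln\frac1{\tau_0}\big)$. Let
$0<c_1<c_2<c_*$ and $N_6\ge0$. For small $h$ and every
$\widetilde\epsilon>0$, we have with probability
\begin{equation}\label{re.5}
\ge1-\frac{\epsilon_0}{h^{n+N_6+\frac23}}\,
e^{-\widetilde\epsilon/\epsilon_0}
\end{equation}
that for all $\frac12\le a<b\le2$ and $c_1\le c\le c_2$,
\[
\mathcal D(a,b,c)\le\sum_{\lambda=a,b}N_0([\lambda-r,\lambda+r])
+Ch^{-\frac23-n}\,\widetilde\epsilon .
\]
\end{theo}

\begin{proof}
Put $\tau=\widetilde\epsilon/\epsilon_0$. The factor in front of the
exponential in (\ref{re.5}) is at least $h^{-2/3}$, so there is nothing
to prove unless $\tau\ge\frac23\ln\frac1h$. In that case, since
$h\ln\frac1\delta=O(\epsilon_0)$ and $h\ln\frac1h\le\epsilon_0$,
\[
h\Big(\ln\frac1h\Big)\Big(\ln\frac1\delta+\tau\Big)
=O(\tau\epsilon_0)=O(\widetilde\epsilon),
\]
and Theorem \ref{main} gives the result.
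\end{proof}

In \cite{Sj14}, $N_6$ is a specific positive exponent, and the
intervals around $a$ and $b$ have the larger radius $h^{2/3-\delta_0}$,
$\delta_0>0$. Since $V_0$ is only assumed bounded and the estimate is
simultaneous in $a,b,c$, we also recover Remark 2.3 and Proposition 2.4
of that work.

\section{Main elements of the proof}\label{outl}

Fix $c_0\in\,]c_2,c_*[$. From now on, $z$ belongs to the rectangle
\[
\Omega=\{z\in\CC;\ \tfrac12-r<\Re z<2+r,\ |\Im z|<c_0r\}.
\]
Let $H$ be the diagonal matrix of the eigenvalues of $P_{\mathrm{in}}$
below a large constant. Given a perturbation $W$, we dilate the
exterior of $\cO$ and eliminate everything except the corresponding
eigenfunctions. This leaves a matrix $M(z,W)$ whose determinant
vanishes at the resonances. By Green's formula, it suffices to bound
the $L^1(\Omega)$ norm of $\ln|f|$, where
\[
f(z,W)=\frac{\det M(z,W)}{\det(H-z)} .
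\]

The difference $M-(H-z)$ is controlled by the eigenfunctions in a layer
of width $h$ along $\partial\cO$, where their total mass is
$O(h^{1-n})$. This gives $\ln|f|\le m(z)$, with an explicit function
$m$ of mean value $O(h^{1-n}\ln\frac1h)$. The same computation bounds
$1/f$ whenever the dilated operator has a good inverse. We shall see
that this is so after adding $t_\pm w$ to $W$, where $w$ is a real
barrier in the layer and $t_\pm$ are two complex constants, one for
each sign of $\Im z$. It follows that $\ln|f(\cdot,W+tw)|$ is small in
$L^1(\Omega)$ for most real $t$. Finally, $w$ can be taken in the
linear span of the $W_\alpha$, and Fubini's theorem finishes the proof.

Throughout, $h$ is assumed small once all other constants are fixed.
The letter $C$ denotes constants independent of $h$, $z$ and $W$.

\section{A weight and the Dirichlet eigenfunctions}\label{we}

Let $\rho\in C^\infty(\overline\cO)$ be positive in $\cO$ and equal to
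$\mathrm{dist}(\cdot,\partial\cO)$ near the boundary. The weight
$\omega=h+(1-h)e^{-\rho/h}$ satisfies
\begin{equation}\label{we.1}
h\le\omega\le1,\qquad\omega|_{\partial\cO}=1,\qquad
|h\nabla\omega|\le C\omega,\qquad\int_\cO\omega\,dx\le Ch.
\end{equation}
Writing $\ext$ for $\R^n\setminus\overline\cO$, we put
\[
\|u\|_{1,Y}^2=\int_Y(|h\nabla u|^2+|u|^2)\,dx\quad(Y=\cO,\ \ext,\ \R^n),
\]
\[
[u]^2=\int_\cO\omega\,(|h\nabla u|^2+|u|^2)\,dx .
\]
Apply the inequality
$\sup_{[0,h]}|v|^2\le\frac2h\int_0^h(|hv'|^2+|v|^2)$ along the inward
normals. Since $\omega\ge1/e$ for $\rho\le h$, we get
\begin{equation}\label{we.2}
h\int_{\partial\cO}|u|^2dS\le C[u]^2,\qquad
\int_{\{\rho<\epsilon h\}}|u|^2dx\le C\epsilon[u]^2\quad(0<\epsilon\le1).
\end{equation}
We fix $\psi\in C^\infty(\R;[0,1])$ with $\psi=0$ on
$]-\infty,\frac12]$ and $\psi=1$ on $[1,+\infty[$.

Let $\Lambda\ge3+\|V_0\|_{L^\infty}$ be a constant to be chosen later.
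Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues $\le\Lambda$ of
$P_{\mathrm{in}}$, and let $e_1,\dots,e_N$ be corresponding real
orthonormal eigenfunctions, extended by zero to elements of
$H^1(\R^n)$. For $\xi\in\CC^N$ and $u\in H^1(\R^n)$, put
\[
\iota\xi=\sum_{j=1}^N\xi_je_j,\qquad
\Pi u=\Big(\int ue_j\,dx\Big)_{j=1}^N,\qquad
H=\mathrm{diag}(\lambda_1,\dots,\lambda_N).
\]

\begin{lemma}\label{we1}
1) If $\Pi u=0$, then
$\|u\|_{L^2(\cO)}\le C\Lambda^{-1/6}\|u\|_{1,\cO}$, with $C$
independent of $\Lambda$.

2) We have $\sum_{j=1}^N[e_j]^2\le C_\Lambda h^{1-n}$.
\end{lemma}

\begin{proof}
1) Let $\epsilon=\Lambda^{-1/3}$ and
$u_1=\psi(\rho/\epsilon h)u\in H_0^1(\cO)$, so that
$\|u_1\|_{1,\cO}\le C\epsilon^{-1}\|u\|_{1,\cO}$. On $L^2(\cO)$, the
operator $1-\iota\Pi$ is the spectral projection of $P_{\mathrm{in}}$
for $]\Lambda,+\infty[$, and it leaves $u$ fixed. By (\ref{we.2}) and
the spectral theorem,
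\begin{align*}
\|u\|_{L^2(\cO)}&\le\|u-u_1\|_{L^2(\cO)}+\|(1-\iota\Pi)u_1\|_{L^2(\cO)}\\
&\le C\big(\epsilon^{1/2}+\Lambda^{-1/2}\epsilon^{-1}\big)\|u\|_{1,\cO}.
\end{align*}

2) Multiply the eigenvalue equation by $\omega e_j$ and integrate by
parts. As $|h\nabla\omega|\le C\omega$, this gives
$[e_j]^2\le C_\Lambda\int\omega e_j^2\,dx$. By the maximum principle,
the kernel of $e^{-P_{\mathrm{in}}}$ lies between $0$ and
$e^{\|V_0\|_{L^\infty}}(4\pi h^2)^{-n/2}e^{-|x-y|^2/4h^2}$. Taking its
$L^2$ norm in $y$, we obtain $\sum_je^{-2\lambda_j}e_j(x)^2\le Ch^{-n}$.
It remains to use that $\int\omega\,dx\le Ch$.
\end{proof}

\section{Complex dilation and an exterior estimate}\label{cd}

Let $p(x)$ be the point of $\overline\cO$ nearest to $x$, and let
$d=|x-p(x)|$. For $\Re\sigma>0$, put
\[
F_\sigma(x)=p(x)+\sigma(x-p(x)),\qquad T=F_\sigma'(x),\qquad J=\det T .
\]
In $\cO$ we have $T=1$. In the exterior, let
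$k_1,\dots,k_{n-1}\ge Q_0$ be the principal curvatures at $p(x)$. In
the real orthonormal frame formed by the principal directions and the
normal, $T$ is diagonal with entries
\begin{equation}\label{cd.1}
\gamma_j=\frac{1+\sigma k_jd}{1+k_jd}\quad(1\le j\le n-1),\qquad
\gamma_n=\sigma .
\end{equation}
We write $\partial_ju$ for the components of $\nabla u$ in that frame.
Each $\gamma_j$ lies on the segment $[1,\sigma]$. The matrix $p'$
vanishes on the normal and equals $(1+d\,\mathrm{II})^{-1}$ on the
tangent space, where $\mathrm{II}>0$ is the Weingarten map. Hence $T$,
$T^{-1}$ and their first derivatives are bounded in the exterior.

Let $\cH$ be $H^1(\R^n)$ with the norm
\[
\|u\|_\cH^2=[u]^2+r\|u\|_{1,\ext}^2,
\]
and let $\cH'$ be its dual. Pairings and transposes are \emph{bilinear}.
For $W\in L^\infty(\cO;\CC)$, define
$A_\sigma=A_\sigma(z,W):\cH\to\cH'$ by
\begin{equation}\label{cd.2}
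\langle A_\sigma u,v\rangle=\int_{\R^n}
\big(T^{-2}h\nabla u\cdot h\nabla v+(V_0+W-z)uv\big)J\,dx .
\end{equation}
This operator is symmetric and depends holomorphically on $\sigma$,
$z$, $W$. For $\sigma>0$, the map $F_\sigma$ is a bi-Lipschitz
homeomorphism of $\R^n$, equal to the identity on $\cO$, and
(\ref{cd.2}) is the pull-back of the form of $-h^2\Delta+V_0+W-z$.
Unless otherwise stated, we take
\[
\sigma=e^{i\pi/3},\qquad A=A_\sigma .
\]
The subscripts $\cO$ and $\ext$ will indicate the two parts of the
integral (\ref{cd.2}).

Let $\sigma=e^{i\theta}$, $0\le\theta\le\pi/3$, and let $\beta$ be a
real function on the exterior with $\nabla\beta=O(1)$. For
$\mu=ie^{i\beta}/J$ we have $h\nabla\mu=O(h)$, and therefore
\begin{equation}\label{cd.3}
\begin{split}
\Re\langle A_\sigma u,\mu\overline u\rangle_\ext
=\int_\ext\Big(\sum_{j=1}^n\frac{\sin(2\arg\gamma_j-\beta)}{|\gamma_j|^2}
|h\partial_ju|^2+\Im(e^{i\beta}z)|u|^2\Big)dx&\\
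{}+O(h)\|u\|_{1,\ext}^2&.
\end{split}
\end{equation}
Notice that $|\gamma_j|\le1$ and $0\le\arg\gamma_j\le\pi/3$. We shall
combine (\ref{cd.3}) with an inequality in one variable.

\begin{lemma}\label{airy}
Let $0<\zeta<\zeta_1$. If $K$ is large enough, then
\[
\int_0^K(|v'|^2+s|v|^2)\,ds+K|v(0)|^2\ge\zeta\int_0^K|v|^2ds,
\qquad v\in H^1(]0,K[).
\]
\end{lemma}

\begin{proof}
Otherwise there are normalized counterexamples $v_K$ for a sequence
$K\to\infty$. A subsequence converges, locally uniformly and weakly in
$H^1_{\mathrm{loc}}$, to a function $v$ with $v(0)=0$ and
$\int_0^\infty(|v'|^2+s|v|^2)ds\le\zeta$. The mass of $v_K$ in
$\{s>s_0\}$ is at most $\zeta/s_0$, so $\|v\|_{L^2}=1$. This is
impossible, because $\zeta_1$ is the bottom of the Dirichlet spectrum
of $-\partial_s^2+s$ on the half-line.
\end{proof}

\begin{prop}\label{ext}
There are a constant $\eta>0$ and a function $\mu_\ext$ on the exterior,
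with $\mu_\ext$, $1/\mu_\ext$ and $\nabla\mu_\ext$ uniformly bounded,
such that $\mu_\ext=\mu_0:=e^{i(\pi/6-\eta r)}$ on $\partial\cO$ and
\begin{equation}\label{cd.4}
\Re\langle Au,\mu_\ext\overline u\rangle_\ext\ge
\frac{\eta r}4\|u\|_{1,\ext}^2-Ch^{1/3}[u]^2,\qquad
u\in\cH,\ z\in\Omega .
\end{equation}
\end{prop}

\begin{proof}
Since $c_0<c_*$, we can choose $0<k<Q_0$, $0<\zeta<\zeta_1$ and
$0<\eta<1$ with
\begin{equation}\label{cd.5}
b_0\,\zeta k^{2/3}\ge c_0+5\eta,\qquad\hbox{where }
b_0=\tfrac{\sqrt3}2(1-\eta).
\end{equation}
The function $2\arg(1+\sigma s)$ increases for $s\ge0$ and has
derivative $\sqrt3$ at $s=0$. Hence, if $d_0>0$ is small enough,
$\beta_0=\sqrt3\,k\min(d,d_0)$ satisfies
\[
\beta_0\le2\arg\gamma_j\quad(j<n),\qquad\beta_0\le\frac\pi3,\qquad
\sin\beta_0\ge\Big(1-\frac\eta2\Big)\beta_0 .
\]
Take $\beta=\beta_0-\eta r$ and $\mu_\ext=ie^{i\beta}/J$. The boundary
value is $\mu_0$, since $J=\sigma$ there. For small $h$, the
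coefficients in (\ref{cd.3}) satisfy
\begin{align*}
\sin(2\arg\gamma_j-\beta)&\ge\eta r/2\qquad(j<n),\\
\sin(2\pi/3-\beta)&\ge b_0+\eta r/2,\\
\Im(e^{i\beta}z)&\ge(\tfrac12-r)\sin\beta_0-c_0r-|z|\eta r\\
&\ge b_0k\min(d,d_0)-(c_0+3\eta)r .
\end{align*}
So the integral in (\ref{cd.3}) is bounded from below by
\begin{equation}\label{cd.6}
b_0\int_\ext\big(|h\partial_nu|^2+k\min(d,d_0)|u|^2\big)dx
+r\int_\ext\Big(\frac\eta2|h\nabla u|^2-(c_0+3\eta)|u|^2\Big)dx .
\end{equation}
Fix $K\ge\zeta$ as in Lemma \ref{airy}, and write $d=k^{-1/3}rs$ on each
exterior normal. For $s\le K$ we apply the lemma, noting that the
density of $dx$ in normal coordinates is $\prod(1+k_jd)=1+O(r)$ there.
For $s\ge K$ we have $k\min(d,d_0)\ge\zeta k^{2/3}r$. Thus the first
integral in (\ref{cd.6}) is at least
\[
(1-Cr)\,\zeta k^{2/3}r\int_\ext|u|^2dx-Cr^2\int_{\partial\cO}|u|^2dS .
\]
The boundary term is $O(h^{1/3})[u]^2$ by (\ref{we.2}). Now
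(\ref{cd.4}) follows from (\ref{cd.5}) and the fact that $h=o(r)$.
\end{proof}

\section{Two invertibility results}\label{inv}

We use the Lax--Milgram lemma in the following form. Let $\mu$ be a
Lipschitz function on $\R^n$ with $\mu$, $1/\mu$, $h\nabla\mu=O(1)$.
Let $\mathcal K\subset\cH$ be a closed subspace which is mapped onto
itself by $u\mapsto\mu\overline u$. If
$\Re\langle Au,\mu\overline u\rangle\ge\|u\|_\cH^2/C$ on $\mathcal K$,
then the induced operator $\mathcal K\to\mathcal K'$ has an inverse of
norm $O(1)$. When $\mu=\mu_\ext$ in the exterior, Proposition \ref{ext}
reduces this coercivity to the inequality
\begin{equation}\label{inv.1}
\Re\langle Au,\mu\overline u\rangle_\cO\ge\tfrac15[u]^2,\qquad
u\in\mathcal K.
\end{equation}
Observe that $\Re\mu_0\ge\frac12$; this is the benefit of the corner in
the dilation.

By a \emph{barrier} we mean a real function $w\in L^\infty(\cO)$ such
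that
\begin{equation}\label{inv.2}
\|w-w_0\|_{L^\infty}\le h^2,\qquad w_0:=\omega\,\psi(\rho/h^{3/2}).
\end{equation}
From (\ref{we.1}), and (\ref{we.2}) with $\epsilon=h^{1/2}$, we see that
\begin{equation}\label{inv.3}
|w|\le2\omega,\qquad\|w\|_{L^\infty}\ge\frac12,\qquad
\int_\cO|w-\omega||u|^2dx\le Ch^{1/2}[u]^2 .
\end{equation}

\begin{prop}\label{inv1}
There is a constant $C_1\ge1$ such that the following holds with
$t_\pm=C_1e^{\mp i\pi/6}$. If $w$ is a barrier,
$\|W\|_{L^\infty}\le C_0h$, $z\in\Omega$ and $\pm\Im z\ge0$, then
$A(z,W+t_\pm w):\cH\to\cH'$ has an inverse of norm $O(1)$.
\end{prop}

\begin{proof}
Extend $\mu_\ext$ by putting
\[
\mu=\omega\mu_0\pm i(1-\omega)\quad\hbox{in }\cO .
\]
This is continuous across $\partial\cO$. In $\cO$ we have
$\Re\mu\ge\omega/2$ and $|h\nabla\mu|\le C\omega$. Both
$e^{\mp i\pi/6}\mu_0$ and $\pm ie^{\mp i\pi/6}$ have real part
$\ge\frac12$. Hence $\Re(t_\pm\mu)\ge C_1/2$ and
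$\frac12\le|\mu|\le1$. Since $\Re(\pm i(V_0-z))=|\Im z|\ge0$ and
$|W|\le C_0\omega$, we also have $\Re(\mu(V_0+W-z))\ge-C\omega$.
Therefore
\begin{align*}
\Re\langle Au,\mu\overline u\rangle_\cO\ge{}&
\int_\cO\omega\Big(\frac12|h\nabla u|^2-C|h\nabla u||u|
+\Big(\frac{C_1}2-C\Big)|u|^2\Big)dx\\
&-C_1\int_\cO|w-\omega||u|^2dx,
\end{align*}
where $C$ does not depend on $C_1$. Choose $C_1$ so large that the first
integral is $\ge\frac14[u]^2$. Then (\ref{inv.3}) gives (\ref{inv.1})
with $\mathcal K=\cH$.
\end{proof}

We now put $C_2=C_0+12C_1$. Neither $C_1$ nor $C_2$ depends on
$\Lambda$.

\begin{prop}\label{inv2}
Let $\cH_0=\{u\in\cH;\ \Pi u=0\}$. If $\Lambda$ is large enough, then
for $\|W\|_{L^\infty}\le C_2$ and $z\in\Omega$, the operator
$\cH_0\to\cH_0'$ induced by $A(z,W)$ has an inverse of norm $O(1)$.
\end{prop}

\begin{proof}
Extend $\mu_\ext$ by the constant $\mu_0$. As the $e_j$ are real,
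$u\mapsto\mu\overline u$ maps $\cH_0$ onto itself. For $u\in\cH_0$,
Lemma \ref{we1} gives
\[
\Re\langle Au,\mu\overline u\rangle_\cO\ge
\tfrac12\|u\|_{1,\cO}^2-C\|u\|_{L^2(\cO)}^2
\ge\big(\tfrac12-C\Lambda^{-1/3}\big)\|u\|_{1,\cO}^2 ,
\]
which implies (\ref{inv.1}) for large $\Lambda$.
\end{proof}

From now on, $\Lambda$ is fixed as in this proposition.

\section{A Grushin problem and its determinant}\label{gr}

In this section $z\in\Omega$, and $W$ is a complex potential with
$|W|\le C_2\omega$.

\subsection{Reduction to a matrix}

For $g\in\cH'$, let $Gg$ be the unique element of $\cH_0$ such that
$AGg-g$ annihilates $\cH_0$. By Proposition \ref{inv2},
$G=O(1):\cH'\to\cH$, and $G$ is holomorphic in $z$ and $W$. Moreover
$G^\tp=G$, $\Pi G=0$ and $G\Pi^\tp=0$. Define
\[
U=\iota-GA\iota:\CC^N\to\cH,\qquad M=M(z,W)=U^\tp AU .
\]
We have $\Pi U=1$, and $AU\xi$ annihilates $\cH_0$ for every $\xi$. So
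$\cH=\cH_0\oplus U\CC^N$, and the form of $A$ is block diagonal in this
decomposition. It follows that
\begin{equation}\label{gr.1}
M=\iota^\tp A\iota-(A\iota)^\tp G(A\iota),
\end{equation}
that $A$ is invertible precisely when $M$ is, and that in this case
\begin{equation}\label{gr.2}
A^{-1}=G+UM^{-1}U^\tp,\qquad M^{-1}=\Pi A^{-1}\Pi^\tp .
\end{equation}

\subsection{Upper and lower bounds}

Write $H_z=H-z$, and define $B:\CC^N\to\cH'$ by
\[
A\iota=\Pi^\tp H_z+B .
\]
Insert this in (\ref{gr.1}), and insert $\Pi^\tp H_z=A\iota-B$ in
$H_zM^{-1}H_z=(\Pi^\tp H_z)^\tp A^{-1}(\Pi^\tp H_z)$. We get two
identities of the same shape,
\begin{align}
M&=H_z+\iota^\tp B-B^\tp GB,\label{gr.3}\\
H_zM^{-1}H_z&=H_z-B^\tp\iota+B^\tp A^{-1}B,\label{gr.4}
\end{align}
the second one being valid when $A$ is invertible. Recall that
$f(z,W)=\det M/\det H_z$.

\begin{prop}\label{det}
There is a function $m>0$ on $\Omega\setminus\R$, independent of $W$,
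with
\begin{equation}\label{gr.5}
\overline m:=\int_\Omega m(z)\,d^2z\le Crh^{1-n}\ln\frac1h,
\end{equation}
such that for $z\in\Omega\setminus\R$:

1) If $|W|\le C_2\omega$, then $\ln|f(z,W)|\le m(z)$.

2) If $\|W\|_{L^\infty}\le C_0h$, $w$ is a barrier and $\pm\Im z>0$,
then \[\ln|f(z,W+t_\pm w)|\ge-m(z).\]
\end{prop}

\begin{proof}
Let $S$ be the real symmetric positive definite matrix determined by
\[
|S\xi|^2=[\iota\xi]^2+\int_\cO\omega\,|\iota H\xi|^2dx .
\]
By Lemma \ref{we1}, $\tr S^2\le Ch^{1-n}$. With $e=\iota\xi$, we have
\[
\langle B\xi,v\rangle=
\int_\cO\big(h\nabla e\cdot h\nabla v+(V_0e-\iota H\xi)v\big)dx
+\int_\cO Wev\,dx .
\]
Since $\iota H\xi=P_{\mathrm{in}}e$, the first integral vanishes when
$v|_\cO\in H^1_0(\cO)$. We may therefore replace $v$ by $\omega v$ in
it. Using (\ref{we.1}) and $|W|\le C_2\omega$, we get
$|\langle B\xi,v\rangle|\le C|S\xi|\,[v]$. Consequently,
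\[
\iota S^{-1}=O(1):\CC^N\to\cH,\qquad BS^{-1}=O(1):\CC^N\to\cH' .
\]

So (\ref{gr.3}) takes the form $M=H_z+SKS$ with $\|K\|=O(1)$. In the
situation of 2), Proposition \ref{inv1} and (\ref{gr.4}) give in the
same way $H_zM^{-1}H_z=H_z+SK'S$ with $\|K'\|=O(1)$. Taking
determinants, we obtain respectively
\[
f=\det(1+SH_z^{-1}SK),\qquad\frac1f=\det(1+SH_z^{-1}SK').
\]
Recall that $|\det(1+Y)|\le\exp\|Y\|_{\tr}$ for every matrix $Y$. The
matrix $SH_z^{-1}S$ is a sum of $N$ terms of rank one, with trace norms
$(S^2)_{jj}/|\lambda_j-z|$. Hence 1) and 2) hold with
\[
m(z)=C\sum_{j=1}^N\frac{(S^2)_{jj}}{|\lambda_j-z|} .
\]
Finally, $\int_\Omega|z-\lambda|^{-1}d^2z\le Cr\ln\frac1r$ uniformly for
$\lambda\in\R$, which gives (\ref{gr.5}).
\end{proof}

\subsection{Zeros and resonances}

\begin{prop}\label{res}
Let $W$ be real, and assume that $\det M(\cdot,W)$ is not identically
zero. Then its zeros in $\Omega$ are the resonances of
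$P=-h^2\Delta+V_0+W$ in $\Omega$, with the same multiplicities.
\end{prop}

\begin{proof}
By (\ref{gr.2}), $A(z)^{-1}$ is meromorphic in $\Omega$. We first show,
by the argument of \cite{AgCo71}, that
\begin{equation}\label{gr.6}
1_\cO A(z)^{-1}1_\cO=1_\cO\mathcal R(z)1_\cO .
\end{equation}
It suffices to treat points $z$ with $\Im z>c_0r/2$ at which $A(z)$ is
invertible. Put $\phi=\frac12\arg z\asymp r$. For $\sigma=e^{i\theta}$,
$0\le\theta\le\pi/3$, take $\mu=ie^{-i\phi}/J$ in the exterior and
$\mu=ie^{-i(\phi+\theta)}$ in $\cO$. All the coefficients in
(\ref{cd.3}) are then $\ge r/C$, and so is $\Re\mu=\sin(\phi+\theta)$
in $\cO$. Thus
\[
\Re\langle A_\sigma u,\mu\overline u\rangle\ge
\frac rC\|u\|_{1,\R^n}^2-C\|u\|^2_{L^2(\cO)} .
\]
As $\cH\to L^2(\cO)$ is compact, $A_\sigma$ is Fredholm on this arc, and
hence in a connected neighborhood of it. For $\sigma>0$, the change of
variables $F_\sigma$ shows that $A_\sigma$ is invertible and that
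$1_\cO A_\sigma^{-1}1_\cO=1_\cO(P-z)^{-1}1_\cO$. By analytic Fredholm
theory, this identity extends to all points of the neighborhood where
$A_\sigma$ is invertible. Taking $\sigma=e^{i\pi/3}$, we get
(\ref{gr.6}).

Next, let $Z$ be the residue at $z_0\in\Omega$ of $\mathcal R(z)$ or of
$A(z)^{-1}$. We claim that $1_\cO$ is injective on the range of $Z$.
Let $u_j$, $j\ge1$, be the coefficient of $(z-z_0)^{-j}$ in
$\mathcal R(z)g$ or in $A(z)^{-1}g$. Then $u_1=Zg$, and in the two cases
\[
(P-z_0)u_j=u_{j+1},\qquad A(z_0)u_j=Ju_{j+1}.
\]
Suppose that $u_1\ne0$ vanishes in $\cO$. Then all the $u_j$ vanish in
$\cO$, and the last non-zero one, $u$, is a null solution. In the first
case $(h^2\Delta+z_0)u=0$ on $\R^n$, so $u$ is analytic and therefore
zero. In the second case $u\in\cH_0$, so $u=0$ by Proposition
\ref{inv2}. This contradiction proves the claim. Since $Z$ is
symmetric,
\[
\rank(1_\cO Z1_\cO)=\rank(Z1_\cO)=\rank(1_\cO Z)=\rank Z .
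\]
In view of (\ref{gr.6}), the two residues have the same rank.

Finally, let $Z$ be the residue of $A(z)^{-1}$. As $\partial_zA=-J$, the
operators $A(z)^{-1}J$ on $\cH$ satisfy the resolvent identity, so
$-ZJ$ is a projection. It has the same rank as $Z$, because $J\cH$ is
dense in $\cH'$. Moreover $\partial_zM=-U^\tp JU$, since $\partial_zU$
takes its values in $\cH_0$. By (\ref{gr.2}),
\[
\rank Z=-\tr(ZJ)=-\operatorname*{res}_{z_0}\tr(M^{-1}U^\tp JU)
=\operatorname*{res}_{z_0}\tr(M^{-1}\partial_zM),
\]
which is the order of vanishing of $\det M$ at $z_0$.
\end{proof}

\section{Bounds for a one-parameter family}\label{one}

The following is a variant of H.~Cartan's minimum modulus estimate.

\begin{lemma}\label{cartan}
Let $F$ be holomorphic near the closed unit disc, with $\ln|F|\le m$ on
the disc and $\ln|F(0)|\ge-m$, where $m>0$. For every line segment
$\ell\subset\{|t|\le\frac12\}$,
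\[
\int_\ell\exp\Big(\frac{|\ln|F(t)||}{14m}\Big)|dt|\le C,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $u=m-\ln|F|\ge0$, so that $u(0)\le2m$. By the Poisson--Jensen
formula, $u$ is the sum of a non-negative harmonic function and of the
Green functions $\ln|(1-\overline t_jt)/(t-t_j)|$ of the zeros $t_j$.
Let $t_1,\dots,t_\nu$ be the zeros with $|t_j|<\frac34$. Evaluating at
$0$, we get $\nu\le2m/\ln\frac43\le7m$. The sum of the other terms is
non-negative and harmonic for $|t|<\frac34$, so by Harnack's inequality
it is $\le10m$ for $|t|\le\frac12$. For such $t$,
\[
|\ln|F(t)||\le m+u(t)\le11m+\sum_{j=1}^\nu\ln\frac2{|t-t_j|} .
\]
If $\nu=0$, the integrand is at most $e$. Otherwise it is at most
\[
e\prod_{j=1}^\nu\Big(\frac2{|t-t_j|}\Big)^{\frac1{2\nu}}\le
\frac e\nu\sum_{j=1}^\nu\Big(\frac2{|t-t_j|}\Big)^{\frac12},
\]
whose integral over $\ell$ is bounded.
\end{proof}

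For $|W|\le C_2\omega$, put
\[
\mathcal I(W)=\int_\Omega\big|\ln|f(z,W)|\big|\,d^2z\ \in[0,+\infty].
\]

\begin{prop}\label{line}
Let $\|W\|_{L^\infty}\le C_0h$ and let $w$ be a barrier. For every
$s\ge0$, the set of $t\in[-1,1]$ for which
$\mathcal I(W+tw)>14\,\overline m\,s$ has measure $\le Ce^{-s}$.
\end{prop}

\begin{proof}
Let $z\in\Omega$, $\pm\Im z>0$. We have $|W+tw|\le C_2\omega$ for
$|t|\le6C_1$. By Proposition \ref{det}, the lemma applies to
$t\mapsto f(z,W+tw)$ in the disc $|t-t_\pm|\le4C_1$, with $m=m(z)$. The
segment $[-1,1]$ lies in the concentric disc of half the radius. Thus
\[
\int_{-1}^1\exp\Big(\frac{|\ln|f(z,W+tw)||}{14m(z)}\Big)dt\le C .
\]
Integrate against the probability measure $m(z)\,d^2z/\overline m$ on
$\Omega$. By Fubini's theorem and Jensen's inequality,
\[
\int_{-1}^1\exp\Big(\frac{\mathcal I(W+tw)}{14\,\overline m}\Big)dt\le C,
\]
and Markov's inequality gives the result.
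\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{ep}

\paragraph{A barrier of the form $\Theta q_\alpha$.}
Let $w_0$ be as in (\ref{inv.2}), and view $q^0=w_0/\Theta\in
C_0^\infty(\cO)$ as a function on $X$. By Taylor's formula,
$\Theta/\rho^{v_0}$ is smooth and positive on $\overline\cO$. Since
$\rho\ge h^{3/2}/2$ on the support of $q^0$,
\[
\partial^\gamma q^0=O\big(h^{-\frac32(v_0+|\gamma|)}\big)
\quad\hbox{for every multi-index }\gamma .
\]
If $\widetilde R$ has a kernel, we make $q^0$ orthogonal to it by adding
a linear combination of fixed smooth functions supported in
$X\setminus\overline\cO$. This is possible because, by unique
continuation, no non-zero element of the kernel vanishes on that set.
It changes neither $q^0|_\cO$ nor the above bounds.

Let $q_{\alpha^0}$ be the orthogonal projection of $q^0$ onto the span of
$\epsilon_1,\dots,\epsilon_D$. Then $\alpha^0\in\R^D$ and
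$|\alpha^0|\le Ch^{-3v_0/2}$. As $L/h\ge h^{-2}$, the Sobolev inequality
and elliptic regularity give, for every $k\in\mathbf N$,
\[
\|q^0-q_{\alpha^0}\|_{L^\infty}\le
C\Big(\frac hL\Big)^{2k}\|\widetilde R^{n+k}q^0\|_{L^2}
\le C_kh^{k-3n-\frac32v_0} .
\]
Hence $w=\Theta q_{\alpha^0}$ is a barrier for small $h$.

\paragraph{The exceptional set.}
For $s\ge0$, let $\mathcal B$ be the set of $\alpha$ with
$|\alpha|\le R$ and $\mathcal I(W_\alpha)>14\,\overline m\,s$. We have
\[
W_{\alpha+t\alpha^0/\delta}=W_\alpha+tw .
\]
If $\alpha$ and $\alpha+t\alpha^0/\delta$ both lie in the ball, then
$|t|\le4C_0h\le1$ by (\ref{re.2}) and (\ref{inv.3}). By Proposition
\ref{line}, every line parallel to $\alpha^0$ therefore meets
$\mathcal B$ in a set of length at most $C|\alpha^0|\delta^{-1}e^{-s}$.

Let $g$ be the probability density of $\alpha$, and put
$\Phi_1=\sup|\nabla\Phi|$, so that $\int|\nabla g|\,d\alpha\le\Phi_1$.
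The divergence theorem, applied to the field $g(\alpha)\alpha$, gives
$\int_{|\alpha|=R}g\,dS\le D/R+\Phi_1$. On a chord of the ball, $g$ is
bounded by its value at one end plus the integral of $|\nabla g|$ along
the chord. Integrating over all chords parallel to $\alpha^0$, we get
\[
\mathrm{Prob}(\mathcal B)\le
C|\alpha^0|\,\delta^{-1}e^{-s}\Big(\frac DR+2\Phi_1\Big)
\le\delta^{-N_3}e^{-s}
\]
for a fixed $N_3$, in view of (\ref{re.1}). Take
$s=N_3\ln\frac1\delta+\tau$ and recall (\ref{gr.5}). With probability
$\ge1-e^{-\tau}$, we then have
\begin{equation}\label{ep.1}
r^{-2}\mathcal I(W_\alpha)\le C\mathcal E,\qquad
\mathcal E:=h^{\frac13-n}\Big(\ln\frac1h\Big)\Big(\ln\frac1\delta+\tau\Big).
\end{equation}

\paragraph{Counting.}
Assume (\ref{ep.1}), and let $P=-h^2\Delta+V_0+W_\alpha$. Since
$\mathcal I(W_\alpha)<\infty$, the function $\det M(\cdot,W_\alpha)$ is
not identically zero, and Proposition \ref{res} applies. If
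$\varphi\in C_0^\infty(\Omega;[0,1])$ and $|\Delta\varphi|\le Cr^{-2}$,
Green's formula gives
\begin{equation}\label{ep.2}
\sum_{z\in\mathrm{Res}(P)}\varphi(z)-\sum_{j=1}^N\varphi(\lambda_j)
=\frac1{2\pi}\int_\Omega\Delta\varphi\,\ln|f(z,W_\alpha)|\,d^2z
=O(\mathcal E).
\end{equation}
All eigenvalues of $P_{\mathrm{in}}$ in $\Omega$ occur among the
$\lambda_j$, because $\Lambda\ge3$. There are no resonances with
$\Im z>0$, because $P$ is self-adjoint.

Let $\mathcal N$ be the number of resonances in $[a,b]+icr[-1,0]$. First
take $\varphi$ equal to $1$ on $[a,b]+ic_2r[-1,1]$ and supported in the
part of $\Omega$ where $a-r<\Re z<b+r$. Then (\ref{ep.2}) gives
\[
\mathcal N\le N_0([a-r,b+r])+C\mathcal E .
\]
If $b-a\ge2r$, take next $\varphi$ equal to $1$ on $[a+r,b-r]$ and
supported in $[a,b]+ic_1r[-1,1]$. We get
\[
\mathcal N\ge N_0([a+r,b-r])-C\mathcal E ,
\]
which also holds for $b-a<2r$, the interval then being empty. Both test
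functions can be chosen with $|\Delta\varphi|\le Cr^{-2}$, uniformly in
$a$ and $b$. The two inequalities give (\ref{re.3}) for all $a,b,c$ at
once, and Theorem \ref{main} is proved.\hfill$\Box$

\end{document}
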